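\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,url}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\SheafHom}{{\mathcal H}om}
\newcommand{\SheafEnd}{{\mathcal E}nd}
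\newcommand{\SheafExt}{{\mathcal E}xt}

\begin{document}

\title[Weil classes from self-dual complexes]
{Weil classes on abelian sixfolds from self-dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14C25, 14C30, 14K22}

\begin{abstract}
Markman proved that the Hodge-Weil classes of a polarized abelian sixfold of Weil type and discriminant $-1$ are algebraic, for every imaginary quadratic field. We give a short proof, in which a count of parameters replaces the semiregularity theorem.

Let $F$ be the ideal sheaf of a general genus $3$ curve in a quotient $X$ of its Jacobian by a non-trivial subgroup of odd order. Pull $F^\vee\boxtimes F$ back by $(p,q)\mapsto(p+q,p-q)$ and apply the Fourier-Mukai transform in $q$. The resulting complex $E$ on $X\times\hat{X}$ is self-dual up to a shift, and $ch_3(E)$ is the sum of a non-zero Hodge-Weil class and a multiple of the cube of a polarization. Self-duality confines the obstructions to a space of dimension at most $27$. An abelian sixfold has $36$ local moduli, so $E$ deforms over a locus of dimension at least $9$. This is the dimension of the Weil family.
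\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%****************************************************************
\section{Introduction}
%****************************************************************

\subsection{Abelian varieties of Weil type}
\label{sec-intro-weil-type}
We work over $\CC$. Fix a positive integer $d$ and set $\delta:=\sqrt{-d}$ and $K:=\QQ(\delta)$. Let $A$ be an abelian $2n$-fold and $\eta:K\rightarrow\End_\QQ(A)$ an embedding. Write $H^1(A,\CC)=W\oplus\bar{W}$ for the decomposition into the eigenspaces of $\eta(\delta)$. Let $h\in H^2(A,\QQ)$ be an ample class. The triple $(A,\eta,h)$ is a {\em polarized abelian variety of Weil type}, if $\dim(W\cap H^{1,0}(A))=n$ and $\eta(\delta)^*h=dh$. The plane $\wedge^{2n}W\oplus\wedge^{2n}\bar{W}$ is then the complexification of a plane $HW$ of rational $(n,n)$-classes, the {\em Hodge-Weil classes} \cite{weil}. We call a rational cohomology class {\em algebraic}, if it is a rational linear combination of classes of subvarieties.

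Regard $h$ as an alternating form on $H_1(A,\QQ)$. Then
\begin{equation}
\label{eq-H}
H(v,v'):=h(v,\eta(\delta)v')+\delta h(v,v')
\end{equation}
is a $K$-valued hermitian form of signature $(n,n)$ \cite[Lemma 5.2]{van-Geemen}. Its determinant, taken in $\QQ^\times/Nm(K^\times)$, is the {\em discriminant} of $(A,\eta,h)$.

For sixfolds of discriminant $-1$, also called {\em split}, the Hodge-Weil classes were shown to be algebraic by Schoen when $K=\QQ(\sqrt{-3})$ \cite{schoen}, by Koike when $K=\QQ(\sqrt{-1})$ \cite{koike}, and by Markman for every $K$ \cite[Th. 1.5.1]{markman}. Accounts of Markman's proof appear in \cite{markman-survey,voisin-bourbaki}, and Perry has shortened a part of it \cite{perry}. For fourfolds of discriminant $1$ there are also proofs through hyper-K\"{a}hler geometry \cite{markman-kummers,FF,vGR}. The purpose of this paper is to give a simpler proof of Markman's theorem on sixfolds.

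\subsection{A self-dual complex from a curve of genus $3$}
\label{sec-intro-complex}
Passing from $d$ to $4d$ changes neither $K$ nor the discriminant. We thus assume throughout that $d$ is even, and we set $m:=d+1$. Let $C$ be a general curve of genus $3$ and let $X$ be the quotient of its Jacobian by a subgroup of order $m$. Then $C$ embeds in $X$ (Section \ref{sec-curve}). Let $F$ be its ideal sheaf.

Set $\hat{X}:=\Pic^0(X)$ and $A:=X\times\hat{X}$. Let $\cP$ be the Poincar\'{e} line bundle and let $\pi_{ij}$ be the projections from $X\times X\times\hat{X}$. The functor
\[
\Phi:D^b(X\times X)\rightarrow D^b(A),\qquad
\Phi(\bullet):=R\pi_{13,*}(\pi_{12}^*(\bullet)\otimes\pi_{23}^*\cP),
\]
is the Fourier-Mukai transform in the second variable. It is an equivalence, by \cite[Th. 1.1]{mukai}. Let $\nu:X\times X\rightarrow X\times X$ be the isogeny $\nu(p,q):=(p+q,p-q)$. Denote derived duals by $(\bullet)^\vee$ and set
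\begin{equation}
\label{eq-E}
E:=\Phi(\nu^*(F^\vee\boxtimes F)).
\end{equation}
This formula imitates the Wigner distribution $\int\overline{f(p+q)}f(p-q)e^{iq\xi}dq$ of a function $f$. The Wigner distribution is real, and $E$ is self-dual for the same reason.

Given an object $L$ of $D^b(A)$, set $L^\dagger:=L^\vee[-3]$. We call $L$ {\em simple}, if $\Hom(L,L)=\CC$ and $\Ext^i(L,L)=0$ for $i<0$. If $L$ is simple and $L^\dagger\cong L$, then transposition defines an automorphism
\begin{equation}
\label{eq-tau}
\tau:\Ext^2(L,L)\rightarrow\Ext^2(L^\dagger,L^\dagger)\cong\Ext^2(L,L),
\end{equation}
which does not depend on the chosen isomorphism $L^\dagger\cong L$.

\begin{thm}
\label{thm-E}
\begin{enumerate}
\item
\label{thm-item-duality}
The complex $E$ is simple, $E^\dagger\cong E$, and each of the subspaces $\ker(\tau\pm1)$ of $\Ext^2(E,E)$ has dimension at most $27$ (Proposition \ref{prop-duality}).
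\item
\label{thm-item-ch}
There exist $\eta$ and $h$, such that $(A,\eta,h)$ is a polarized abelian sixfold of Weil type of discriminant $-1$ and
\[
c_1(E)=8h,\qquad ch_3(E)=w-\frac{16}{3d}h^3,
\]
where $w$ is a non-zero Hodge-Weil class (Lemma \ref{lemma-weil-structure} and Proposition \ref{prop-ch}).
\end{enumerate}
\end{thm}

\subsection{Counting parameters}
The local moduli space of the unpolarized abelian variety $A$ is smooth of dimension $36$. The obstructions to deforming $E$ with $A$ lie in $\Ext^2(E,E)$, which has dimension $48$, so the usual estimate gives nothing. However, the obstruction class of a self-dual deformation lies in $\ker(\tau+1)$. It follows that $E$ deforms over a family of abelian sixfolds of dimension at least
\[
36-27=9
\]
(Proposition \ref{prop-count}). The class $w$ is algebraic along this family, and hence of Hodge type. This forces the family to lie in the Weil family, which is itself $9$-dimensional. We obtain the following theorem in Section \ref{sec-proof}.

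\begin{thm}[Markman]
\label{thm-algebraicity}
Let $K$ be any imaginary quadratic number field. On every polarized abelian sixfold of Weil type for $K$ with discriminant $-1$, all Hodge-Weil classes are algebraic.
\end{thm}

The Hodge conjecture for abelian fourfolds is a consequence, as explained in \cite[Cor. 1.6.1]{markman}. We have nothing to add to that deduction.

\subsection{Relation to the earlier proofs}
The geometric input is Markman's. The pullback of $F$ to the Jacobian is his ideal sheaf of an orbit of $d+1$ Abel-Jacobi curves \cite[Sec. 9.3]{markman}. He discovered that its Chern character is a combination of two conjugate exponentials, and that a Fourier-Mukai transform of an outer product of two such sheaves carries a Hodge-Weil class. The use of Noether's theorem in Lemma \ref{lemma-ext}, the reduction to even $d$, and the standard closing argument of Section \ref{sec-proof} also appear in \cite{markman}. No result of \cite{markman} is assumed below.

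Markman's proof has four further components.
\begin{enumerate}
\item[(a)] The Chern character is controlled by pure spinors and the spin equivariance of Orlov's equivalence \cite[Sec. 2--6]{markman}.
\item[(b)] Equivariant semiregularity is deduced from the action of Hochschild cohomology on the Yoneda algebra \cite[Sec. 8]{markman}.
\item[(c)] The dual complex is shown to be a shifted reflexive sheaf, which is then descended to a twisted sheaf \cite[Sec. 9]{markman}.
\item[(d)] The semiregularity theorem of Buchweitz and Flenner \cite{BF} is extended to twisted sheaves \cite[Sec. 7]{markman}.
\end{enumerate}
The shortest earlier proof known to us is the one in \cite[Sec. 1.1]{perry}. It keeps (a) and (b), and it replaces (c) and (d) by a semiregularity theorem for equivariant noncommutative varieties, which rests on the work of Pridham \cite{pridham}.

The present proof needs none of (a)--(d), and no other semiregularity theorem. It has two new ingredients. The first is the use of the isogeny $\nu$ in place of the automorphism $(p,q)\mapsto(p+q,q)$ in Orlov's equivalence. This makes $E$ self-dual, it makes $ch(E)$ itself remain of Hodge type, so that no twisting is needed, and it does not enlarge the extension groups. The second is the parameter count for self-dual deformations. In place of (a) we evaluate one Gaussian integral, and the only thing we need to know about the extension groups of $F$ is their dimensions.

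\subsection{Organization of the paper}
Section \ref{section-ideal-sheaf} computes the extension groups of $F$. Section \ref{section-complex} proves Theorem \ref{thm-E}. Section \ref{section-deformations} contains the parameter count and is independent of the two preceding sections. Section \ref{section-algebraicity} proves Theorem \ref{thm-algebraicity}.

%****************************************************************
\section{The ideal sheaf of a genus $3$ curve on an abelian threefold}
\label{section-ideal-sheaf}
%****************************************************************

In Section \ref{sec-curve} we choose the curve $C$ and embed it in $X$. In Section \ref{sec-ext} we compute $\Ext^*(F,F\otimes\xi)$ for the line bundles $\xi$ of order at most $2$.

\subsection{The curve}
\label{sec-curve}

\begin{lem}
There exists a smooth non-hyperelliptic curve $C$ of genus $3$, such that $mp$ and $mq$ are not linearly equivalent for any two distinct points $p,q\in C$.
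\end{lem}

\begin{proof}
A linear equivalence $mp\sim mq$ gives a morphism $C\rightarrow\PP^1$ of degree $m$, totally ramified over $0$ and $\infty$. Its ramification divisor has degree $2m+4$, so there are at most $6$ other branch points. Up to rescaling of $\PP^1$ these depend on at most $5$ parameters, and there are finitely many covers of degree $m$ with given branch points. Hyperelliptic curves depend on $5$ parameters as well, while curves of genus $3$ depend on $6$.
\end{proof}

Fix such a curve and an Abel-Jacobi embedding of $C$ in its Jacobian $J$. Let $X$ be the quotient of $J$ by a subgroup of order $m$. The morphism $C\rightarrow X$ is unramified, and it is injective by the choice of $C$. So it is an embedding. Restriction identifies $H^0(X,\Omega^1_X)$ with $H^0(C,\omega_C)$. The restriction homomorphism $\hat{X}\rightarrow\Pic^0(C)$ is the isogeny dual to $J\rightarrow X$, so its kernel has the odd order $m$.

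Let $\theta\in H^2(X,\QQ)$ be the ample class which pulls back to the principal polarization of $J$. The class of a point of $X$ is $m\theta^3/6$. The class of $C$ is $m\theta^2/2$, by Poincar\'{e}'s formula. As $\chi(\cO_C)=-2$, the ideal sheaf $F$ of $C$ has Chern character $1-m\theta^2/2+m\theta^3/3$. Hence
\[
ch(F)e^\theta=1+\theta-\frac{d}{2}\theta^2-\frac{d}{6}\theta^3=\cosh(\delta\theta)+\frac{1}{\delta}\sinh(\delta\theta)
\]
(compare \cite[Lemma 8.2.1]{markman}). Equivalently,
\begin{equation}
\label{eq-ch-F}
ch(F)=\sum_{\alpha=\pm1}c_\alpha e^{(\alpha\delta-1)\theta},\qquad
c_\alpha:=\frac{1}{2}\left(1+\frac{\alpha}{\delta}\right).
\end{equation}
Note that $c_1c_{-1}=m/(4d)$.

\subsection{Extension groups}
\label{sec-ext}

\begin{lem}
\label{lemma-ext}
\begin{enumerate}
\item
\label{lemma-item-trivial}
The spaces $\Ext^i(F,F)$, $0\leq i\leq3$, have dimensions $1,6,6,1$.
\item
\label{lemma-item-order-2}
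If $\xi\in\hat{X}$ has order $2$, then $\Ext^i(F,F\otimes\xi)=0$, for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in\hat{X}$ satisfy $\xi^2\cong\cO_X$. The spaces $\Ext^i(F,F\otimes\xi)$ and $\Ext^{3-i}(F,F\otimes\xi)$ are Serre dual, and $\Hom(F,F\otimes\xi)=H^0(X,\xi)$. So it suffices to treat $i=1$.

Let $N$ be the normal bundle of $C$ in $X$. Locally $F$ has a free resolution of length one. Hence
\[
\SheafExt^1(F,F)\cong\SheafExt^1(F,\cO_X)\otimes F\cong\det(N)\otimes N^*\cong N.
\]
We also have $\SheafHom(F,F)=\cO_X$, and $H^2(X,\xi)\rightarrow\Ext^2(F,F\otimes\xi)$ is injective, being split by the trace. The local to global spectral sequence thus gives the exact sequence
\begin{equation}
\label{eq-local-to-global}
0\rightarrow H^1(X,\xi)\rightarrow\Ext^1(F,F\otimes\xi)\rightarrow H^0(C,N\otimes\xi)\rightarrow0.
\end{equation}

We claim that the multiplication map
\begin{equation}
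\label{eq-multiplication}
H^0(C,\omega_C)\otimes H^0(C,\omega_C\otimes\xi)\rightarrow H^0(C,\omega_C^2\otimes\xi)
\end{equation}
is surjective. Its target is $6$-dimensional. For trivial $\xi$ the claim is Noether's theorem, which here says that the canonical plane quartic lies on no conic. Let $\xi$ have order $2$. Then $\xi|_C$ is non-trivial, since $m$ is odd, and so $h^0(C,\omega_C\otimes\xi)=2$. If $p$ were a base point of this pencil, Riemann-Roch would give $\xi|_C\cong\cO_C(q-p)$ for some $q\neq p$. Then $2p\sim2q$ and $C$ would be hyperelliptic. We therefore have the exact sequence
\[
0\rightarrow(\omega_C\otimes\xi)^{-1}\rightarrow H^0(C,\omega_C\otimes\xi)\otimes\cO_C\rightarrow\omega_C\otimes\xi\rightarrow0.
\]
Tensoring with $\omega_C$ shows that the kernel of (\ref{eq-multiplication}) is $H^0(C,\xi^{-1})=0$. The domain is $6$-dimensional, and the claim follows.

The Serre dual of (\ref{eq-multiplication}) is the map $H^1(C,T_C\otimes\xi)\rightarrow H^1(C,T_X|_C\otimes\xi)$, which is thus injective. Since $H^0(C,T_C\otimes\xi)=0$, the normal bundle sequence yields
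\[
H^0(C,N\otimes\xi)\cong H^0(C,T_X|_C\otimes\xi)\cong H^0(C,\xi)^{\oplus3}.
\]
So the two outer terms of (\ref{eq-local-to-global}) are $3$-dimensional if $\xi$ is trivial, and both vanish if $\xi$ has order $2$.
\end{proof}

%****************************************************************
\section{A self-dual complex over $X\times\hat{X}$}
\label{section-complex}
%****************************************************************

Let $E$ be the complex (\ref{eq-E}). In Section \ref{sec-duality} we show that $E$ is self-dual and describe the transposition $\tau$. In Section \ref{sec-weil-structure} we make $A=X\times\hat{X}$ a polarized abelian variety of Weil type. In Section \ref{sec-ch} we compute $ch(E)$.

\subsection{Self-duality}
\label{sec-duality}

\begin{prop}
\label{prop-duality}
The complex $E$ is simple and $E^\dagger\cong E$. Each of the subspaces $\ker(\tau\pm1)$ of $\Ext^2(E,E)$ has dimension at most $27$.
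\end{prop}

\begin{proof}
Set $\Psi:=\Phi\circ\nu^*$ and $G:=F^\vee\boxtimes F$, so that $E=\Psi(G)$. Set $V^i:=\Ext^i(F,F)$.

\underline{Step 1:} We compute $\Ext^*(E,E)$. The sheaf $\nu_*\cO_{X\times X}$ is the direct sum of the line bundles in $\Pic^0(X\times X)$ with trivial pullback via $\nu$. For $\xi_1,\xi_2\in\hat{X}$ we have $\nu^*(\xi_1\boxtimes\xi_2)\cong(\xi_1\otimes\xi_2)\boxtimes(\xi_1\otimes\xi_2^{-1})$. So the summands are the line bundles $\xi\boxtimes\xi$ with $\xi^2\cong\cO_X$. Adjunction and the K\"{u}nneth formula give
\[
\Ext^*(\nu^*G,\nu^*G)\cong\bigoplus_{\xi^2\cong\cO_X}\Ext^*(F^\vee,F^\vee\otimes\xi)\otimes\Ext^*(F,F\otimes\xi).
\]
Only the trivial $\xi$ contributes, by Lemma \ref{lemma-ext}(\ref{lemma-item-order-2}). As $\Phi$ is an equivalence, the map $\gamma_1\otimes\gamma_2\mapsto\Psi(\gamma_1^\vee\boxtimes\gamma_2)$ is an isomorphism from $\oplus_{i+j=k}V^i\otimes V^j$ onto $\Ext^k(E,E)$. In particular, $E$ is simple and
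\begin{equation}
\label{eq-kunneth}
\Ext^2(E,E)\cong\left[(V^2\otimes V^0)\oplus(V^0\otimes V^2)\right]\oplus\left[V^1\otimes V^1\right].
\end{equation}

\underline{Step 2:} Define involutions of $X\times X$ by $s(p,q):=(p,-q)$ and $\sigma(p,q):=(q,p)$. Then $\nu\circ s=\sigma\circ\nu$. Grothendieck duality for $\pi_{13}$ and the isomorphism $\cP^{-1}\cong(-id_X\times id_{\hat{X}})^*\cP$ yield
\[
\Phi(Q)^\dagger\cong R\pi_{13,*}(\pi_{12}^*Q^\vee\otimes\pi_{23}^*\cP^{-1})\cong\Phi(s^*Q^\vee),
\]
naturally in $Q\in D^b(X\times X)$. Hence $\Psi(Q)^\dagger\cong\Psi(\sigma^*Q^\vee)$, naturally in $Q$. The functor $Q\mapsto\sigma^*Q^\vee$ takes $F_1^\vee\boxtimes F_2$ to $F_2^\vee\boxtimes F_1$, naturally in $F_1,F_2\in D^b(X)$. We conclude that $E^\dagger\cong E$, and that in terms of (\ref{eq-kunneth})
\[
\tau(\gamma_1\otimes\gamma_2)=\pm\gamma_2\otimes\gamma_1,
\]
with a sign that depends only on the degrees of $\gamma_1$ and $\gamma_2$.

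\underline{Step 3:} The automorphism $\tau$ preserves each bracket in (\ref{eq-kunneth}). It interchanges the two $6$-dimensional summands of the first bracket, so each of its eigenspaces there has dimension at most $6$. Its eigenspaces in the second bracket are $\Sym^2V^1$ and $\wedge^2V^1$, of dimensions $21$ and $15$. Hence $\dim\ker(\tau\pm1)\leq6+21$.
\end{proof}

The bound holds for both eigenspaces, so the sign conventions for duals and shifts have no effect on what follows.

\subsection{Complex multiplication on $X\times\hat{X}$}
\label{sec-weil-structure}
Given $6$-tuples $v$ and $v'$ of complex cohomology classes of degree one on some variety, set
\[
\theta(v):=v_1v_4+v_2v_5+v_3v_6,\qquad
\langle v,v'\rangle:=\theta(v+v')-\theta(v)-\theta(v').
\]
The pairing $\langle\bullet,\bullet\rangle$ is bilinear and symmetric. Choose a basis $e=(e_1,\dots,e_6)$ of $H^1(X,\QQ)$ with $\theta=\theta(e)$.

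Let $\phi_\theta\in\Hom(X,\hat{X})\otimes\QQ$ be the invertible element associated to $\theta$. The pullback of $c_1(\cP)$ via $id\times\phi_\theta$ is $\langle pr_1^*e,pr_2^*e\rangle$. Set $\psi:=(2\phi_\theta)^{-1}$. Let $x$, $y$, and $u$ be the pullbacks of $e$ to $X\times X\times\hat{X}$ via the rational homomorphisms sending $(p,q,\xi)$ to $p$, $q$, and $p+\psi(\xi)$, respectively. Then
\begin{equation}
\label{eq-poincare}
\pi_{23}^*c_1(\cP)=2\langle y,u-x\rangle.
\end{equation}

The tuples $x$ and $u$ are pulled back from $A$. They are the coordinates of the invertible element $(p,\xi)\mapsto(p,p+\psi(\xi))$ of $\Hom(A,X\times X)\otimes\QQ$. So together they form a basis of $H^1(A,\QQ)$, the class
\[
h:=d\theta(x)+\theta(u)
\]
is ample, and there exists an element $f\in\End_\QQ(A)$ with $f^*x=u$ and $f^*u=-d\cdot x$. We have $f^2=-d$. Define $\eta:K\rightarrow\End_\QQ(A)$ by $\eta(\delta):=f$.

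\begin{lem}
\label{lemma-weil-structure}
The triple $(A,\eta,h)$ is a polarized abelian sixfold of Weil type of discriminant $-1$. The lines $\wedge^6W$ and $\wedge^6\bar{W}$ are spanned by $\theta(u+\delta x)^3$ and $\theta(u-\delta x)^3$.
\end{lem}

\begin{proof}
We have $f^*(u\pm\delta x)=\pm\delta(u\pm\delta x)$. So the entries of $u+\delta x$ form a basis of $W$, and those of $u-\delta x$ form a basis of $\bar{W}$. The second statement follows, as $\theta(v)^3=-6v_1\cdots v_6$. The isomorphism $H^1(X,\CC)\rightarrow W$ sending $e$ to $u+\delta x$ preserves Hodge types, so $\dim(W\cap H^{1,0}(A))=3$. Furthermore, $f^*h=d\theta(u)+d^2\theta(x)=dh$.

The common kernel of $x_1,x_2,x_3,u_1,u_2,u_3$ in $H_1(A,\QQ)$ is a $3$-dimensional $K$-subspace on which $h$, and hence the form $H$ in (\ref{eq-H}), vanishes. So $H$ has a Gram matrix
$\left(\begin{smallmatrix}0&B\\ \bar{B}^t&*\end{smallmatrix}\right)$
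with $3\times3$ blocks, whose determinant is $-Nm(\det B)$.
\end{proof}

\subsection{The Chern character}
\label{sec-ch}

\begin{prop}
\label{prop-ch}
We have $ch(E)=4\delta\sinh(2h/\delta)+w$, where
\[
w:=-\frac{32}{3m}\left[c_1^2\,\theta(u-\delta x)^3+c_{-1}^2\,\theta(u+\delta x)^3\right].
\]
In particular, $c_1(E)=8h$, $ch_3(E)=w-\frac{16}{3d}h^3$, and $w$ is a Hodge-Weil class with non-zero components in both $\wedge^6W$ and $\wedge^6\bar{W}$.
\end{prop}

\begin{proof}
Denote by $\int_y$ integration along the fibers of $\pi_{13}$, so that $\int_y\theta(y)^3/6=1/m$. Let $t\in\CC$ and let $v$ be a $6$-tuple in $H^1(A,\CC)$. We have the Gaussian integral
\begin{equation}
\label{eq-gaussian}
\int_y\exp\left(t\theta(y)+\langle y,v\rangle\right)=
\left\{
\begin{array}{ll}
\frac{t^3}{m}\exp(-\theta(v)/t)&\mbox{if}\ t\neq0,\\[1ex]
-\frac{1}{6m}\theta(v)^3&\mbox{if}\ t=0.
\end{array}
\right.
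\end{equation}
Indeed, for $t\neq0$ the exponent is $t\theta(y+v/t)-\theta(v)/t$, and the substitution $y\mapsto y+v/t$ does not change the coefficient of $y_1\cdots y_6$ in any class. The case $t=0$ follows by continuity, since $\theta(v)^4=0$.

The class $ch(F^\vee)$ is obtained from (\ref{eq-ch-F}) by changing the sign of $\theta$. The relative Todd class of $\pi_{13}$ is $1$. Grothendieck-Riemann-Roch and (\ref{eq-poincare}) thus give
\[
ch(E)=\sum_{\alpha,\beta=\pm1}c_\alpha c_\beta\int_y\exp(S_{\alpha\beta}),
\]
where
\begin{eqnarray*}
S_{\alpha\beta}&:=&(1-\alpha\delta)\theta(x+y)+(\beta\delta-1)\theta(x-y)+2\langle y,u-x\rangle\\
&=&(\beta-\alpha)\delta\left[\theta(x)+\theta(y)\right]+\langle y,2u-(\alpha+\beta)\delta x\rangle.
\end{eqnarray*}
If $\alpha=\beta$, apply (\ref{eq-gaussian}) with $t=0$ and $v=2(u-\alpha\delta x)$. These two terms add up to $w$. If $\alpha=-\beta$, apply (\ref{eq-gaussian}) with $t=2\beta\delta$ and $v=2u$. Then $t^2=-4d$ and the term equals
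\[
\frac{m}{4d}\cdot\frac{t^3}{m}\exp\left(t\theta(x)-\frac{4\theta(u)}{t}\right)=-t\exp(-4h/t).
\]
These two terms add up to $4\delta\sinh(2h/\delta)=8h-\frac{16}{3d}h^3+\cdots$. The class $w$ is rational, since $ch_3(E)$ and $h$ are. The last assertion now follows from Lemma \ref{lemma-weil-structure}, as the constants $c_{\pm1}$ are non-zero.
\end{proof}

This completes the proof of Theorem \ref{thm-E}.

%****************************************************************
\section{Deformations of self-dual complexes}
\label{section-deformations}
%****************************************************************

In Section \ref{sec-obstruction} we recall the obstruction class of a perfect complex and check its behavior under duality. In Section \ref{sec-count} we bound from below the dimension of the locus over which a self-dual complex on an abelian variety deforms. All Artin rings below are local $\CC$-algebras with residue field $\CC$.

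\subsection{The obstruction class}
\label{sec-obstruction}
Let $R'\rightarrow R$ be a {\em small extension} of Artin rings, that is, a surjection whose kernel $\fk$ is annihilated by the maximal ideal of $R'$. Let $Y'$ be smooth and proper over $R'$, with closed fiber $Y_0$. Assume that its restriction $Y$ to $R$ is projective. The obstruction theory of perfect complexes is well known; see \cite[Th. 3.1.1]{lieblich} and \cite{HT}. We use a \v{C}ech construction, in the formalism of \cite{OTT}, because it makes part (\ref{lemma-item-dual}) below evident.

\begin{lem}
\label{lemma-obstruction}
A perfect complex $L$ on $Y$, with derived restriction $L_0$ to $Y_0$, has a class $ob(L)\in\Ext^2(L_0,L_0)\otimes\fk$ with the following properties.
\begin{enumerate}
\item
\label{lemma-item-natural}
It is compatible with isomorphisms in the derived category, with shifts, and with dividing $R'$ by a subspace of $\fk$.
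\item
\label{lemma-item-dual}
The class $ob(L^\vee)$ is minus the transpose of $ob(L)$.
\item
\label{lemma-item-lift}
If $ob(L)=0$, then $L$ is the derived restriction of a perfect complex on $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $L$ by a bounded complex of vector bundles. Choose a finite ordered affine cover $\{U_i\}$ of $Y'$ over which its terms are free. Lift $L|_{U_i}$ to a graded free $\cO_{U_i}$-module $L'_i$, and lift the differential to an endomorphism $\partial_i$ of $L'_i$ of degree $1$. For $i<j$, lift the identity of $L|_{U_{ij}}$ to a graded isomorphism $g_{ij}:L'_j\rightarrow L'_i$. The maps
\begin{equation}
\label{eq-cocycle}
\kappa_i:=\partial_i^2,\qquad
\kappa_{ij}:=g_{ij}\partial_j-\partial_ig_{ij},\qquad
\kappa_{ijk}:=g_{ij}g_{jk}-g_{ik}
\end{equation}
vanish modulo $\fk$. So they form a $2$-cochain $\kappa$ in the total \v{C}ech complex of $\SheafEnd^\bullet(L_0)\otimes\fk$, which computes $\Ext^*(L_0,L_0)\otimes\fk$.

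Let $\cB$ be the algebra of cochains $b_{i_0\cdots i_p}\in\Gamma(U_{i_0\cdots i_p},\SheafHom^q(L'_{i_p},L'_{i_0}))$, graded by $p+q$, under the cup product with Koszul signs. The \v{C}ech differential with its first and last terms omitted is a derivation $\check{d}$ of $\cB$ of square zero. The cochain $a:=(\partial_i,g_{ij})$ has degree $1$, and $\kappa=\check{d}a+a^2$. On $\fk\cB$ the operator $\check{d}+[a,\bullet]$ is the total \v{C}ech differential. The identity $\check{d}\kappa+[a,\kappa]=0$ shows that $\kappa$ is a cocycle. Let $ob(L)$ be its class.

(\ref{lemma-item-natural})
Let $\varphi:L\rightarrow\tilde{L}$ be a chain map, with local lifts $\varphi'=(\varphi'_i)$. The cochain $\tilde{a}\varphi'-\varphi'a$ vanishes modulo $\fk$ and its coboundary is $\tilde{\kappa}\varphi-\varphi\kappa$. So the class is natural for chain maps, and in particular independent of the lifts. Two covers are compared through their union. As $Y$ is projective, every isomorphism in the derived category is a composition of quasi-isomorphisms of bounded complexes of vector bundles and their inverses. The other two compatibilities are clear from (\ref{eq-cocycle}).

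(\ref{lemma-item-dual})
Let $(\bullet)^t$ denote the graded transpose. For $L^\vee$ use the lifts $(L'_i)^\vee$, $-\partial_i^t$, and $(g_{ij}^t)^{-1}$. Each of the three maps in (\ref{eq-cocycle}) is then replaced by minus its transpose.

(\ref{lemma-item-lift})
Suppose that $\kappa$ is the coboundary of $b\in\fk\cB$. Then $a':=a-b$ satisfies $\check{d}a'+(a')^2=0$. Let $L'$ be the direct sum of the pushforwards to $Y'$ of the graded sheaves $L'_{i_0}|_{U_{i_0\cdots i_p}}[-p]$. It is a $\cB$-module via the cup product. Let $\check{d}$ act on it as the \v{C}ech differential with its first term omitted. Then $(\check{d}+a')^2=0$ on $L'$. We get a bounded complex of quasi-coherent sheaves, flat over $R'$, whose restriction to $Y$ is the \v{C}ech resolution of $L$. It is perfect, since a complex is perfect whenever its derived reduction modulo a nilpotent ideal is \cite[Tag 07LU]{stacks}.
\end{proof}

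\subsection{The parameter count}
\label{sec-count}
In this subsection $A$ is any abelian variety, of dimension $g$, and $E$ is any simple object of $D^b(A)$, such that $E^\dagger\cong E$ and $\det(E)$ is ample. Let $\tau$ be the transposition (\ref{eq-tau}) and set
\[
O:=\ker(\tau+1)\subset\Ext^2(E,E),\qquad r:=\dim O.
\]
Let $\HH$ be the Siegel space of complex structures $I$ on $H_1(A,\RR)$ for which $c_1(E)$ is a polarization. Let $A_I$ be the torus $H_1(A,\RR)/H_1(A,\ZZ)$ with the complex structure $I$. We identify $H^*(A_I,\QQ)$ with $H^*(A,\QQ)$.

\begin{prop}
\label{prop-count}
There exists a non-empty locally closed complex submanifold $Z\subset\HH$ of dimension at least $g^2-r$, such that $ch(E)$ is the Chern character of a perfect complex on $A_I$, for every $I\in Z$.
\end{prop}

\begin{proof}
\underline{Step 1:} We set up the moduli spaces. Let $\cA\rightarrow S$ be the universal family over a fine moduli scheme of polarized abelian varieties with level structure, which contains $(A,\phi_{\det(E)})$. Near that point $S$ is analytically isomorphic to $\HH$. The stack of simple perfect complexes on the fibers of $\cA\rightarrow S$ is a ${\mathbb G}_m$-gerbe over an algebraic space $M$, locally of finite type over $S$ \cite[Th. 4.2.1 and Cor. 4.3.3]{lieblich}.

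Let $\hat{\cO}$ be the completed local ring of $M$ at $E$. For an Artin ring $R$, the local homomorphisms $\hat{\cO}\rightarrow R$ correspond to the isomorphism classes of pairs $(A_R,E_R)$, where $A_R$ is a deformation of $A$ as an abelian scheme and $E_R$ is a perfect complex on $A_R$ restricting to $E$. The polarization and the level structure impose no condition and add no data. Indeed, the level structure lifts uniquely, and the polarization has the lift $\phi_{\det(E_R)}$, which is unique by the rigidity of homomorphisms of abelian schemes. Note that $A_R$ is projective, as $\det(E_R)$ is ample.

The deformations of $A$ as an {\em unpolarized} abelian scheme are pro-represented by a power series ring $\Lambda$ in $g^2$ variables, by a theorem of Grothendieck \cite[Th. 2.2.1]{oort}. Forgetting $E_R$ makes $\hat{\cO}$ a $\Lambda$-algebra.

The functor $\dagger$ induces an involution of $M$ over $S$, which fixes $E$, and hence an involution $\iota$ of the $\Lambda$-algebra $\hat{\cO}$. Let $M^\dagger$ be the fixed locus. Its completed local ring at $E$ is
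\[
\cR:=\hat{\cO}/(z-\iota(z)\ :\ z\in\hat{\cO}).
\]
The completed local ring at $E$ of the fiber of $M^\dagger\rightarrow S$ is $\cR/\fm_\Lambda\cR$, where $\fm_\Lambda$ is the maximal ideal of $\Lambda$. Let $n$ be the embedding dimension of $\cR/\fm_\Lambda\cR$.

\underline{Step 2:} We show that $O$ is an obstruction space for $\cR$ over $\Lambda$. Let $R'\rightarrow R$ be a small extension of Artin $\Lambda$-algebras with kernel $\fk$, and let $\varphi:\cR\rightarrow R$ be a homomorphism of $\Lambda$-algebras. We get an abelian scheme $A_{R'}$ and a complex $E_R$ on $A_R$ with $E_R^\dagger\cong E_R$. Parts (\ref{lemma-item-natural}) and (\ref{lemma-item-dual}) of Lemma \ref{lemma-obstruction} give $ob(E_R)=-\tau(ob(E_R))$. Hence
\[
ob(E_R)\in O\otimes\fk.
\]

Suppose that this class vanishes. Then $E_R$ lifts to $A_{R'}$, by Lemma \ref{lemma-obstruction}(\ref{lemma-item-lift}). The lift defines a homomorphism of $\Lambda$-algebras $\varphi':\hat{\cO}\rightarrow R'$. The homomorphisms $\varphi'$ and $\varphi'\circ\iota$ agree modulo $\fk$, and $\fk^2=0$. So $\frac{1}{2}(\varphi'+\varphi'\circ\iota)$ is again a homomorphism of $\Lambda$-algebras. It is $\iota$-invariant, and thus defines a lift $\cR\rightarrow R'$ of $\varphi$.

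\underline{Step 3:} We deduce that $\dim\cR\geq g^2+n-r$, by the standard argument bounding the number of equations (compare \cite[Sec. I.2]{kollar}). Let $\fm$ be the maximal ideal of $\Pi:=\Lambda[[s_1,\dots,s_n]]$. We can write $\cR=\Pi/\fa$ with $\fa\subset\fm^2+\fm_\Lambda\Pi$, by the definition of $n$. Choose $k\geq2$ with $\fa\cap\fm^k\subset\fm\fa$, by the Artin-Rees lemma. Then
\[
R':=\Pi/(\fm\fa+\fm^k)\ \longrightarrow\ R:=\Pi/(\fa+\fm^k)
\]
is a small extension with kernel $\fk\cong\fa/\fm\fa$. The obstruction class of the quotient map $\cR\rightarrow R$ lies in $O\otimes\fk_0$, for some subspace $\fk_0\subset\fk$ of dimension at most $r$. So this map lifts to $\cR\rightarrow R'/\fk_0$, by Step 2.

The composition $\Pi\rightarrow\cR\rightarrow R'/\fk_0$ and the natural projection $\Pi\rightarrow R'/\fk_0$ differ by a $\Lambda$-derivation with values in $\fk/\fk_0$. Such a derivation vanishes on $\fm^2+\fm_\Lambda\Pi$, and hence on $\fa$. So the natural projection annihilates $\fa$, which means that $\fk=\fk_0$. Thus $\fa$ is generated by at most $r$ elements, and the inequality follows from Krull's theorem.

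\underline{Step 4:} Choose a scheme $T$, \'{e}tale over $M^\dagger$, with a point $t_0$ over $E$, such that there is a universal complex $\cE$ on $\cA\times_ST$. At $t_0$ the scheme $T$ has dimension at least $g^2+n-r$, and the fiber of $T\rightarrow S$ has dimension at most $n$. On a small connected analytic neighborhood $T^0$ of $t_0$ the morphism to $S$ lifts to a period map $T^0\rightarrow\HH$. We may assume that all its fibers have dimension at most $n$, by semi-continuity. The class $ch(\cE_t)$ is locally constant in $t$, so it equals $ch(E)$ for all $t\in T^0$.

Take a component of $T^0_{red}$ of dimension at least $g^2+n-r$, and a smooth point of it at which the period map has maximal rank. By the constant rank theorem, this rank is at least $g^2-r$, and a neighborhood of the point maps onto a submanifold $Z$ as required.
\end{proof}

%****************************************************************
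\section{Algebraicity of the Hodge-Weil classes}
\label{section-algebraicity}
%****************************************************************

We return to the triple $(A,\eta,h)$, the complex $E$, and the class $w$ of Section \ref{section-complex}. In Section \ref{sec-period-domain} we show that $w$ stays of Hodge type only along the Weil family. In Section \ref{sec-proof} we prove Theorem \ref{thm-algebraicity}.

\subsection{The period domain}
\label{sec-period-domain}
Let $\HH$ be the Siegel space of $(A,h)$ and let $\Omega\subset\HH$ be the set of complex structures which commute with $f=\eta(\delta)$. We recall two classical facts \cite{weil}, \cite[Sec. 5]{van-Geemen}.

First, $\Omega$ is a connected complex submanifold of $\HH$ of dimension $9$. It is the domain of positive definite $3$-planes in a complex hermitian space of signature $(3,3)$. For $I\in\Omega$ the triple $(A_I,\eta,h)$ is of Weil type, and its plane $HW$ is independent of $I$.

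Second, every polarized abelian sixfold of Weil type $(A',\eta',h')$ for $K$ of discriminant $-1$ is $K$-linearly isogenous to $A_I$, for some $I\in\Omega$. Indeed, by Landherr's theorem a non-degenerate hermitian form over $K$ is determined by its signature and discriminant. So there is a $K$-linear isometry $H_1(A',\QQ)\cong H_1(A,\QQ)$, by Lemma \ref{lemma-weil-structure}. It takes $h'$ to $h$, by (\ref{eq-H}), and so it takes the complex structure of $A'$ to a point $I$ of $\Omega$. An integer multiple of the isometry is the desired isogeny.

\begin{lem}
\label{lemma-hodge-locus}
If $I\in\HH$ and $w$ is of type $(3,3)$ on $A_I$, then $I\in\Omega$.
\end{lem}

\begin{proof}
Extend the action of $I$ on $H^1(A,\CC)=W\oplus\bar{W}$ to a derivation $D$ of the exterior algebra. It annihilates the classes of type $(3,3)$, so $Dw=0$. Write $w=w_++w_-$, where $w_+$ spans $\wedge^6W$ and $w_-$ spans $\wedge^6\bar{W}$. Then
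\[
Dw_+\in\wedge^6W\oplus(\wedge^5W\otimes\bar{W}),\qquad
Dw_-\in\wedge^6\bar{W}\oplus(W\otimes\wedge^5\bar{W}).
\]
These two subspaces intersect trivially, so $Dw_+=0$. The class $w_+$ determines an isomorphism $\wedge^5W\otimes\bar{W}\cong\Hom(W,\bar{W})$, which takes the second component of $Dw_+$ to the block $W\rightarrow\bar{W}$ of $I$. Hence $I$ preserves $W$. Being real, it preserves $\bar{W}$ too, and so it commutes with $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-algebraicity}}
\label{sec-proof}

\begin{proof}
Write $K=\QQ(\sqrt{-d})$ with $d$ even. The complex $E$ satisfies the hypotheses of Proposition \ref{prop-count} with $g=6$ and $r\leq27$, by Theorem \ref{thm-E}. We get a submanifold $Z\subset\HH$ of dimension at least $9$, such that
\[
w=ch_3(E)+\frac{16}{3d}h^3
\]
is algebraic on $A_I$, for all $I\in Z$. Algebraic classes are of Hodge type, so $Z\subset\Omega$, by Lemma \ref{lemma-hodge-locus}. As $\dim\Omega=9$, the set $Z$ is open in $\Omega$.

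The set of $I\in\Omega$ for which $w$ is algebraic on $A_I$ is a countable union of closed analytic subsets. This holds for any flat class in a smooth projective family, because the relative Hilbert scheme has countably many components, each proper over the base \cite[Sec. 4.2]{voisin}. The union contains $Z$, so one of these subsets has an interior point, by Baire's theorem. That subset is all of $\Omega$, since $\Omega$ is connected. Thus $w$ is algebraic on $A_I$, for every $I\in\Omega$.

Choose $k\in K$ with $k^6\neq\bar{k}^6$. The operator $\eta(k)^*$ multiplies the two non-zero components of $w$ by $k^6$ and $\bar{k}^6$. So $w$ and $\eta(k)^*w$ span $HW$. Pullback via an isogeny preserves algebraic classes, so all of $HW$ is algebraic on $A_I$, for every $I\in\Omega$. Finally, every sixfold as in the theorem admits a $K$-linear isogeny to some $A_I$, by Section \ref{sec-period-domain}, and its Hodge-Weil classes are the pullbacks of those of $A_I$.
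\end{proof}

\end{document}
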